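# Hermitian bundles and duality for prime Fano threefolds of genus 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a curve of genus 2 with hyperelliptic involution $\iota$, and let $E$ be a stable rank 3 bundle on $C$ with trivial determinant and $\iota^*E\cong E^\vee$. The commuting pencils of Hermitian Higgs fields on $E$ form a Fano threefold of degree 18, which is smooth iff $h^0(E\otimes N)\le 1$ for all $N\in \mathrm{Pic}^1C$. Every smooth prime Fano threefold of genus 10 comes from exactly one pair $(C,\mathbf P(E))$, and $\mathbf P(E)$ is its Hilbert scheme of twisted cubics. This correspondence is an isomorphism of moduli stacks. It identifies every fiber of the period map with an explicit open subset of the Coble–Dolgachev sextic, modulo 3-torsion. The proof rests on the geometry of trivectors in eight variables.

## §1. Introduction

We work over $\mathbf C$. A Fano threefold $X$ is *prime of genus $g$* if $K_X$ generates $\mathrm{Pic}\,X$ and $-K_X^3=2g-2$. For smooth $X$ of genus $7$, $9$ or $10$, the intermediate jacobian is the jacobian of a curve of genus $7$, $3$ or $2$. In the first two cases Mukai [M3] constructs $X$ from data on the curve. In genus 9 the datum is a ruled surface of invariant 3 over a plane quartic, and Iliev [I] proves that for general $X$ it is the Fano surface of conics. Here we establish the corresponding duality in genus 10, with no generality assumption on the threefold or on the curve.

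Let $\pi:C\to\mathbf P^1$ be a smooth curve of genus 2, with involution $\iota$, jacobian $J$ and canonical bundle $K=\pi^*\mathcal O(1)$. Call a rank 3 bundle $E$ on $C$ *Hermitian* if
$$E \text{ is stable},\qquad \det E\cong\mathcal O,\qquad \iota^*E\cong E^\vee .$$
The moduli space $SU_C(3)$ is a double cover of $\mathbf P^8$ with involution $E\mapsto\iota^*E^\vee$, branched along the *Coble–Dolgachev sextic* $S_C$, see [O], [Ng]. The Hermitian bundles form the smooth locus $S_C^\circ$ of $S_C$. Let
$$D_C=\{E\in S_C^\circ:\ h^0(E\otimes N)\ge2\ \text{ for some } N\in\mathrm{Pic}^1C\}.$$

A Hermitian bundle carries perfect pairings $E_c\times E_{\iota c}\to\mathbf C$. For a traceless Higgs field $a\in H^0(\mathrm{ad}\,E\otimes\pi^*\mathcal O(1))$, let $a^*(c)$ be the adjoint of $a(\iota c)$. The space $V_E=\{a:a^*=a\}$ has dimension 7. The *associate threefold* of $E$ is the scheme of commuting planes
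$$X_E=\{U\in G(2,V_E):\ [U,U]=0\}.$$

We shall also meet singular threefolds. Let $R$ be a smooth twisted cubic on a smooth intersection of two quadrics $Y\subset\mathbf P^5$. The anticanonical model of the blowup of $Y$ along $R$ is a prime Fano threefold of genus 10 with one singular point. Kuznetsov and Shinder [KS] call this construction a bridge, and we call these varieties *bridge threefolds*.

Our results are the following.

**A.** *If $E\notin D_C$, then $X_E$ is a smooth prime Fano threefold of genus 10. If $E\in D_C$, it is a bridge threefold. The map $(C,\mathbf P(E))\mapsto X_E$ is an isomorphism from the moduli stack of pairs onto the moduli stack of all threefolds of these two kinds*: see Theorems **(5.1)** and **(5.3)**.

**B.** *The period map of smooth prime Fano threefolds of genus 10 is smooth and surjective onto $\mathcal M_2$. Its fiber over every curve $C$ is $[(S_C^\circ-D_C)/J[3]]$, and the bridge threefolds enlarge this fiber to $[S_C^\circ/J[3]]$*: see Theorem **(5.4)**.

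**C.** *If $X_E$ is smooth, its Hilbert scheme of twisted cubics is $\mathbf P(E)$*: see Theorem **(6.3)**.

The curve $C$ attached to $X$ appears in the work of Kuznetsov [Ku]; see also [IM2], [KR]. Kuznetsov and Prokhorov [KP] show that the twisted cubics on $X$ form a $\mathbf P^2$-bundle over it. Jacovskis, Liu and Zhang [JLZ] reconstruct a given smooth $X$ from an object of $D^b(C)$, so a Torelli statement of this kind is known.

The link with the sextic is due to Faenzi and Verra, who announced a birational description of the general fiber of the period map (see [V], and also the discussion of period maps in [KS]). I know of no written proof of their result, and it is not used here. The new points are the construction of $X$ from $E$, the exact list of the bundles which occur over each curve, and the isomorphism of stacks, including the boundary.

The proof of **A** and **B** starts from the 3-form $\mathrm{tr}([a,b]c)$ on $\mathfrak{sl}_3$, whose $GL_8$-orbit is open. The traceless Hermitian endomorphisms of $E$ give a rank 8 bundle on $\mathbf P^1$ with such a form, degenerating at the six branch points. This family of trivectors determines $(C,\mathbf P(E))$, and stability of $E$ means that the bundle, suitably twisted, is $\mathcal O^7\oplus\mathcal O(-1)$, see §4. On such a bundle a trivector is a 3-form in seven variables together with a pencil of 2-forms. These are exactly Mukai's equations of a threefold of genus 10, see §3.

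The proof of **C** is direct: the commuting pencils with a given eigenvector at a given point of $C$ form a twisted cubic.

The variety of commuting planes in $\mathfrak{sl}_3$ and its zero loci were studied in [IM1], [BF], [Me], and Higgs fields on anti-invariant bundles in [Z]. Throughout, $\mathbf P(E)$ is the bundle of lines in $E$.

## §2. Trivectors in eight variables

**(2.1)** Let $\kappa(a,b,c)=\mathrm{tr}([a,b]c)$ on $\mathfrak{sl}_3$. We use two facts from the classification of prehomogeneous spaces [SK].

**(i)** The $GL_8$-orbit of $\kappa$ is the complement of an irreducible hypersurface $(\Delta=0)$ of degree 16, and $\Delta(g^*\Omega)=(\det g)^6\Delta(\Omega)$. The identity component of the stabilizer of $\kappa$ is $PGL_3$.

**(ii)** The group $GL_3\times GL_5$ has an open orbit in $\mathbf C^3\otimes\wedge^2\mathbf C^5$, whose complement is an irreducible hypersurface.

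The projective dual of $G(3,8)$ is an invariant hypersurface [KM], so it is $(\Delta=0)$.

Let $\Gamma$ be the group of automorphisms and anti-automorphisms of the matrix algebra $M_3$. It preserves $\kappa$ up to sign and induces all automorphisms of $PGL_3$. By (i) and Schur's lemma,
$$\{g\in GL(\mathfrak{sl}_3):g^*\kappa\in\mathbf C^*\kappa\}=\mathbf C^*\times\Gamma. \tag{$*$}$$

Write $\mathfrak{sl}_3=\mathfrak p\oplus\mathfrak k$, where $\mathfrak p$ consists of the symmetric matrices and $\mathfrak k$ of the skew ones. Then $\kappa=\kappa'+\kappa''$, with $\kappa'\in\mathfrak k^\vee\otimes\wedge^2\mathfrak p^\vee$ and $\kappa''\in\wedge^3\mathfrak k^\vee$. Let $g_y$ be the identity on $\mathfrak p$ and multiplication by $y$ on $\mathfrak k$. For $t=y^2$ put
$$\Omega_t=y^{-1}g_y^*\kappa=\kappa'+t\kappa''.$$
Then $\Delta(\Omega_t)=y^{-16}y^{18}\Delta(\kappa)=t\,\Delta(\kappa)$. So the line $\Omega_t$ meets $(\Delta=0)$ transversally at the smooth point $\Omega_0$.

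**(2.2) Lemma.** *The smooth locus of $(\Delta=0)$ is the orbit of $\Omega_0$.*

**Proof.** A smooth point $\Omega$ of the dual hypersurface is tangent to $G(3,8)$ at a unique point, with non-degenerate Hessian [GKZ, Ch. 1]. Move this point to $\mathfrak k$. Tangency means that
$$\Omega=\Omega'+\Omega'',\qquad \Omega'\in\mathfrak k^\vee\otimes\wedge^2\mathfrak p^\vee,\quad\Omega''\in\wedge^3\mathfrak p^\vee .$$
The Hessian is $\Omega'$, viewed as a quadratic form on $\mathrm{Hom}(\mathfrak k,\mathfrak p)$. Its determinant is a non-constant relative invariant of $GL(\mathfrak k)\times GL(\mathfrak p)$. Hence $\Omega'$ lies in the open orbit of (2.1)(ii). This applies also to $\Omega_0$, so we may assume that $\Omega'=\kappa'$.

Let $\mathfrak n\subset\wedge^2\mathfrak p^\vee$ be the net of 2-forms defined by $\kappa'$. The unipotent group $\mathrm{Hom}(\mathfrak p,\mathfrak k)$ translates $\Omega''$ by all the elements of $\mathfrak p^\vee\wedge\mathfrak n$. It remains to see that $\mathfrak p^\vee\wedge\mathfrak n=\wedge^3\mathfrak p^\vee$, or equivalently that
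$$\mathfrak a=\{\theta\in\wedge^2\mathfrak p^\vee:\theta\wedge\mathfrak n=0\}$$
is zero. As an $SO_3$-module, $\wedge^2\mathfrak p^\vee$ is the sum of $\mathfrak n$ and an irreducible module of dimension 7. A general $\eta\in\mathfrak n$ has rank 4. Thus $\eta\wedge\eta\ne0$, and the kernel of $\theta\mapsto\theta\wedge\eta$ has dimension 5. So the submodule $\mathfrak a$ contains neither summand. **q.e.d.**

**(2.3) Corollary.** *Let $\Omega(t)$ be a holomorphic family of trivectors such that $\Delta(\Omega(t))$ has a simple zero at $t=0$. Then near $0$ we have $\Omega(t)=g(t)^*\Omega_t$, with $g(t)\in GL_8$ holomorphic.*

**Proof.** By (2.2) and transversality, $(g,s)\mapsto g^*\Omega_s$ is a submersion along $s=0$, and $\Omega(0)$ is in the image of this locus. Hence $\Omega(t)=g(t)^*\Omega_{s(t)}$, where $s(t)/t$ is a unit. Multiplying $\mathfrak p$ by $\lambda$ and $\mathfrak k$ by $\lambda^{-2}$ replaces $s$ by $\lambda^{-6}s$, and this removes the unit. **q.e.d.**

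**(2.4) Restriction to a hyperplane.** Let $A,B$ be vector spaces of dimension 2. On $S^2A\oplus(A^\vee\otimes B)$ consider the 3-form $\omega_0$ whose only non-zero component is
$$\omega_0(q,\alpha\otimes b,\alpha'\otimes b')=q(\alpha,\alpha')\det(b,b').$$
In coordinates,
$$\omega_0=q_0\wedge x_1\wedge x_2+q_1\wedge(x_1\wedge x_2'+x_1'\wedge x_2)+q_2\wedge x_1'\wedge x_2'.$$
Call a 3-form in seven variables *special* if it is equivalent to $\omega_0$. Call it *of type $G_2$* if it lies in the open orbit, that of $x_{123}+x'_{123}+z\wedge\sum x_i\wedge x_i'$. In both cases the map $v\mapsto v\lrcorner\,\omega$ is injective.

**(2.5) Lemma.** *Let $\psi\in\mathfrak{sl}_3$ have distinct eigenvalues, and let $\psi^\perp=\{a:\mathrm{tr}(\psi a)=0\}$. Then $\kappa|_{\psi^\perp}$ is of type $G_2$ if $\det\psi\neq0$, and special if $\det\psi=0$.*

**Proof.** Let $\psi=\mathrm{diag}(a_1,a_2,a_3)$. A basis of $\psi^\perp$ is
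$$e_{23},e_{31},e_{12};\qquad e_{32},e_{13},e_{21};\qquad \tfrac13\mathrm{diag}(a_3-a_2,\,a_1-a_3,\,a_2-a_1).$$
In the dual coordinates $x_i;\,x_i';\,z$ one has
$$\kappa|_{\psi^\perp}=x_{123}-x'_{123}+z\wedge\textstyle\sum a_i\,x_i\wedge x_i'.$$
If no $a_i$ vanishes, a rescaling gives the form of type $G_2$. If $a_3=0$, then $a_1=-a_2\ne0$. Exchanging $x_1'$ and $x_2'$ then gives $\omega_0$, with $(q_0,q_1,q_2)=(x_3,a_1z,x_3')$. **q.e.d.**

## §3. Pencils of 2-forms and Fano threefolds of degree 18

**(3.1) Regular pencils.** Let $\omega$ be a 3-form on a 7-space $V$, special or of type $G_2$. Put
$$M=\wedge^2V^\vee/(V\lrcorner\,\omega),\qquad \Sigma_\omega=\{U\in G(2,V):\omega(U,U,\cdot)=0\}\subset\mathbf P(M^\vee)=\mathbf P^{13}.$$
The scheme $\Sigma_\omega$ is the zero locus of a section of a rank 5 bundle. For a 2-dimensional subspace $L\subset M$, let $X_L=\Sigma_\omega\cap L^\perp$.

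On $V\oplus\mathbf C$, with last coordinate $w$, consider the trivectors $\omega+w\wedge\beta$, where $\beta\in\wedge^2V^\vee$. A change of the complement to $V$ adds a form $v\lrcorner\,\omega$ to $\beta$. By (2.1)(i),
$$\Delta_\omega(\beta)=\Delta(\omega+w\wedge\beta)$$
is therefore a form of degree 6 on $M$. It is non-zero by (2.5).

Call $(V,\omega,L)$ a *regular pencil* if $\Delta_\omega$ has six distinct zeros on $\mathbf P(L)$. An isomorphism of pencils is a linear isomorphism $g$, taken up to a scalar, with $g^*\omega'\in\mathbf C^*\omega$ and $g^*L'=L$.

**(3.2) Lemma.** *If the hyperplane $\beta$ is tangent to $\Sigma_\omega$ at a smooth point $U$, then $\Delta_\omega(\beta)=0$.*

**Proof.** The forms $v\lrcorner\,\omega$ define $\Sigma_\omega$ in $G(2,V)$. After subtracting one of them, $\beta$ is tangent to $G(2,V)$ at $U$, that is, $\beta(U,V)=0$. Then $\omega+w\wedge\beta$ vanishes whenever two of its arguments lie in $U\oplus\mathbf C$. So it is tangent to $G(3,8)$. **q.e.d.**

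**(3.3) The type $G_2$.** Here $\Sigma_\omega$ is the adjoint fivefold of $G_2$, and we use the following known results.

**(i)** The smooth prime Fano threefolds of genus 10 are exactly the smooth threefolds $X_L$. Every isomorphism between two of them is induced by a unique element of $G_2$. See [M1], [M2], [BKM], [DM].

**(ii)** The dual variety of $\Sigma_\omega$ is a sextic hypersurface, and $X_L$ is a smooth threefold iff $\mathbf P(L)$ meets it in six distinct points. In this case the intermediate jacobian of $X_L$ is the jacobian of the double cover of $\mathbf P(L)$ branched at these points. See [Ku, §6.4], [KPS, Appendix B], [KP].

By (3.2), $\Delta_\omega$ is the equation of the dual sextic. So $X_L$ is a smooth threefold iff the pencil is regular.

**(3.4) The special type.** Let $\omega=\omega_0$, $\Sigma_0=\Sigma_{\omega_0}$, $V_3=S^2A$ and $\Pi=G(2,V_3)$. To a point $(s,b)\in\mathbf P^5=\mathbf P(S^3A\oplus B)$ with $b\neq 0$ attach the plane
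$$U_{s,b}=\{(\alpha\lrcorner s,\ \alpha\otimes b):\alpha\in A^\vee\},$$
which is the row space of
$$\begin{pmatrix}s_0&s_1&s_2&b_1&b_2&0&0\\ s_1&s_2&s_3&0&0&b_1&b_2\end{pmatrix}.$$
The $2\times2$ minors span the 14-dimensional space of quadrics through the standard twisted cubic $R\subset\mathbf P^3=(b=0)$. Since $\omega_0(U_{s,b},U_{s,b},\cdot)=0$, they give an isomorphism $M\cong H^0(\mathcal I_R(2))$, $\beta\mapsto Q_\beta$. They also give a morphism
$$\mu:\tilde{\mathbf P}=Bl_R\,\mathbf P^5\to\Sigma_0 .$$
This model of $\Sigma_0$ is due to Kapustka [Ka]. We prove the properties that we need.

**(3.5) Lemma.** **(i)** *The scheme $\Sigma_0$ is integral of dimension 5. The map $\mu$ is surjective, and is an isomorphism over $\Sigma_0-\Pi$. Over $\Pi$ it is the $\mathbf P^1$-bundle $Bl_R\,\mathbf P^3\to\mathbf P^2$ of secant lines of $R$.*

**(ii)** *The map $\mu$ identifies the stabilizer $G_R\subset PGL_6$ of $R$ with the stabilizer $G_0\subset PGL(V)$ of $\mathbf C^*\omega_0$.*

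**(iii)** *Up to a non-zero constant, $\Delta_{\omega_0}(\beta)=\det Q_\beta$.*

**Proof of (i).** The three 2-forms which occur in $\omega_0$ cut out in $G(2,V/V_3)$ the smooth conic of the planes $A^\vee\otimes b$. On the open set $U\cap V_3=0$, the remaining equations are linear of constant rank over this conic, and they say that $U=U_{s,b}$. So this open part of $\Sigma_0$ is smooth and irreducible of dimension 5.

Suppose $U\cap V_3$ is a line $\langle q\rangle$. Then the 2-form $q\lrcorner\,\omega_0$ on $V/V_3$ is degenerate, and $U$ maps to its kernel. Such planes depend on $1+1+2=4$ parameters. The remaining planes form $\Pi$. Thus $\Sigma_0$ has the expected dimension, so it is Cohen–Macaulay of pure dimension 5. It is therefore integral, and $\mu$ is onto.

The plane $\Pi$ is the common zero locus of the coordinates $b_is_j$ and $b_ib_j$. Outside $\Pi$ the point of $\mathbf P^5$ is recovered as $(b_is_0:\dots:b_is_3:b_ib_1:b_ib_2)$, for $i=1$ or $2$. Since $\tilde{\mathbf P}$ is the closure of the graph in $\mathbf P^5\times\mathbf P^{13}$, the map $\mu$ is an isomorphism there. Finally $\mu^{-1}(\Pi)$ is the proper transform of $\mathbf P^3$, mapped by the net of quadrics through $R$.

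**Proof of (ii).** The group $G_R$ is generated by $SL(A)$, $GL(B)$ and the maps $s\mapsto s+m(b)$, with $m\in\mathrm{Hom}(B,S^3A)$. The first two act naturally on $V$. The last acts by $(q,\alpha\otimes b)\mapsto(q+\alpha\lrcorner\, m(b),\alpha\otimes b)$. These actions preserve $\mathbf C^*\omega_0$ and commute with $\mu$.

Conversely, let $g\in G_0$. As $\mu$ is a small contraction, $\Pi=\mathrm{Sing}\,\Sigma_0$. So $g$ preserves $V_3$ and the conic of the planes $A^\vee\otimes b$. Modulo $SL(A)$, $GL(B)$ and scalars, we may assume that $g$ fixes $\omega_0$ and acts trivially on $V/V_3$. It then acts trivially on $V_3$ too. Hence $g-1$ lies in the kernel of the surjection $\mathrm{Hom}(V/V_3,V_3)\to\wedge^3(V/V_3)^\vee$ defined by $\omega_0$. This kernel has dimension 8, so it is $\mathrm{Hom}(B,S^3A)$.

**Proof of (iii).** Being singular at a point $p$ imposes on $Q_\beta$ six conditions if $p\notin\mathbf P^3$, five if $p\in\mathbf P^3-R$, and four if $p\in R$. The three incidence varieties are irreducible, of dimensions 12, 11 and 10.

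Some smooth intersection of two quadrics contains $R$, so $\det Q_\beta$ has six distinct zeros on some line. Thus $(\det Q_\beta=0)$ is a reduced sextic in $\mathbf P^{13}$. By the dimension count it is irreducible, and its general member is singular at a point outside $\mathbf P^3$. Now apply (i) and (3.2). **q.e.d.**

**(3.6) Proposition.** *The map $(V,\omega,L)\mapsto X_L$ is an equivalence from the groupoid of regular pencils to the groupoid of smooth prime Fano threefolds of genus 10 and bridge threefolds. The smooth threefolds correspond to the type $G_2$.*

**Proof.** For the type $G_2$ this is (3.3). Let $\omega=\omega_0$. By (3.5)(iii), $L$ is regular iff the base locus $Y\supset R$ of the quadrics $Q_\beta$, $\beta\in L$, is a smooth threefold. By (3.5)(ii), the regular special pencils form the same groupoid as the pairs $(Y,R)$.

Fix such a pair. Then $\mu^{-1}(X_L)=\tilde Y:=Bl_R\,Y$. No quadric of the pencil contains $\mathbf P^3$, since all of them have rank at least 5. So $X_L\cap\Pi$ is a single point $x_0$. The map $\tilde Y\to X_L$ contracts one curve to $x_0$ and is an isomorphism elsewhere.

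In particular $X_L$ has the expected dimension. It is Cohen–Macaulay with one singular point, hence normal. Let $h$ be the hyperplane class of $Y$ and $\epsilon$ the exceptional divisor. Then
$$H:=\mu^*\mathcal O(1)=2h-\epsilon=-K_{\tilde Y}.$$
So $X_L$ is the anticanonical model of $\tilde Y$. It is a Gorenstein Fano threefold, and it is terminal because it has a small resolution.

It remains to see that every isomorphism $X_L\to X_{L'}$ comes from an isomorphism of pairs. The group $\mathrm{Cl}\,X_L=\mathbf Zh\oplus\mathbf Z\epsilon$ carries the intrinsic form $(D,D')=H\cdot D\cdot D'$, and
$$(h,h)=8,\quad(h,\epsilon)=3,\quad(\epsilon,\epsilon)=-2,\quad (H,H)=18,\quad (H,\epsilon)=8 .$$
A non-trivial isometry fixing $H$ would send $\epsilon$ to $\frac89H-\epsilon$, which is not integral. So an isomorphism preserves both $h$ and $\epsilon$. Through $|h|$ it induces an isomorphism $Y\to Y'$ which preserves the twisted cubic. **q.e.d.**

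## §4. Hermitian bundles and their trivectors

**(4.1) Unitary algebras.** A *unitary algebra* on an open subset of $\mathbf P^1$ is a sheaf $\mathcal A$ of $\mathcal O$-algebras with an $\mathcal O$-linear anti-involution $*$, which in the classical topology is locally isomorphic to one of the two models
$$M_3(\mathcal O)\times M_3(\mathcal O),\qquad (a,b)^*=({}^tb,{}^ta);$$
$$M_3\big(\mathcal O[y]/(y^2-t)\big),\qquad a(y)^*={}^ta(-y).$$
Here $t$ is a local coordinate. The center of $\mathcal A$ defines a double cover, on which $\mathcal A$ is an Azumaya algebra.

Let $\mathcal A^\pm$ be the sheaves of traceless elements with $a^*=\pm a$. In the first model both are isomorphic to $\mathfrak{sl}_3\otimes\mathcal O$. In the second,
$$\mathcal A^+=(\mathfrak p\oplus y\mathfrak k)\otimes\mathcal O,\qquad\mathcal A^-=(\mathfrak k\oplus y\mathfrak p)\otimes\mathcal O .$$
Let $y$ denote any local generator of the anti-invariant part of the center. On $\mathcal A^+$ the values of $\kappa$ are anti-invariant. So $\kappa/y$ is an $\mathcal O$-valued 3-form on $\mathcal A^+$, well defined up to a unit. It is $\kappa$ in the first model and $\Omega_t$ in the second.

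**(4.2) Lemma.** *Let $g:\mathcal A^+\to\mathcal A'^+$ be an isomorphism of bundles which preserves the 3-forms up to a unit. Then $g=\lambda\gamma$, for a unique unit $\lambda$ and a unique isomorphism $\gamma:\mathcal A\to\mathcal A'$ of algebras with involution.*

**Proof.** The automorphism group of the first model is $\Gamma$. So away from the branch points the lemma is $(2.1)(*)$.

The branch points are the zeros of $\Delta$, so they are the same for both algebras. Near one of them, identify both with the second model, and let $g^*\Omega_t=u\,\Omega_t$. On the punctured disc $\gamma(y)=\pm y$, so $\lambda^3=\pm u$. Hence $\lambda$ extends as a unit, and $\gamma=\lambda^{-1}g$ extends on $\mathcal A^+$.

Now $\mathfrak p$ generates the algebra $M_3$, and together with $y\mathfrak k$ it generates $M_3\oplus yM_3$. Therefore $\gamma$ extends to all of $\mathcal A$, and so does its inverse. **q.e.d.**

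**(4.3)** Let $\mathcal A$ be a unitary algebra on $\mathbf P^1$ with six branch points. Its center defines a curve $C$ of genus 2, with an anti-invariant section $y$ of $\pi^*\mathcal O(3)$, unique up to a scalar. Put
$$\mathcal W=\mathcal A^+(1),\qquad\Omega=\kappa/y\in H^0(\wedge^3\mathcal W^\vee).$$
The section $\Delta(\Omega)$ of $(\det\mathcal W^\vee)^{6}$ has six simple zeros, so $\deg\mathcal W=-1$.

Pullbacks from $\mathbf P^1$ always carry their natural action of $\iota$. For a line bundle $N$ of degree $d$ on $C$, the bundle $N\otimes\iota^*N$, with the exchange of factors, is $\pi^*\mathcal O(d)$.

**Lemma.** **(i)** *One has $\mathcal A=\pi_*\mathcal End\,E$, where $\det E\cong\mathcal O$ and $*$ is the adjunction for a perfect pairing $E\otimes\iota^*E\to\mathcal O$. Conversely, for a Hermitian bundle $E$, the algebra $\pi_*\mathcal End\,E$ has exactly one unitary involution.*

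**(ii)** *The bundle $E$ in (i) is stable iff $\mathcal W\cong\mathcal O^7\oplus\mathcal O(-1)$.*

**Proof of (i).** By GAGA and Tsen's theorem, $\mathcal A=\pi_*\mathcal End\,E$ for some $E$. The involution comes from a perfect pairing $E\otimes\iota^*E\to N$ with values in a line bundle. Since $*^2=1$, the exchange of factors induces an action of $\iota$ on $N$. At a Weierstrass point this action is trivial, because a skew form on $\mathbf C^3$ is degenerate. Hence $N=\pi^*\mathcal O(m)$ and $\deg E=3m$. After a twist, $\det E\cong\mathcal O$ and $m=0$.

On a Hermitian bundle the pairing with values in $\mathcal O$ is unique up to a scalar. So it is symmetric or skew under the exchange, and it is symmetric for the reason just given. Local orthonormal frames give the two models. The first part of the proof shows that there is no other unitary involution.

**Proof of (ii).** Since $\deg\mathcal W=-1$, the stated splitting type is equivalent to $H^0(\mathcal A^+)=0$. This holds if $E$ is stable.

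If $E$ is not stable, then $E$ or $E^\vee\cong\iota^*E$ has a line subbundle of degree $d\ge0$. In either case $E$ has one, say $N$. The pairing identifies $\mathcal End\,E$ with $E\otimes\iota^*E$, and $*$ with the exchange. A non-zero invariant section of $N\otimes\iota^*N=\pi^*\mathcal O(d)$ is then a self-adjoint endomorphism of rank one. Its traceless part is a non-zero section of $\mathcal A^+$. **q.e.d.**

**(4.4) Proposition.** *The construction (4.3) is an equivalence between the following two groupoids:*

**(a)** *pairs $(C,\mathbf P(E))$, with $E$ Hermitian;*

**(b)** *triples $(\mathbf P^1,\mathcal W,\Omega)$, with $\mathcal W\cong\mathcal O^7\oplus\mathcal O(-1)$ and $\Omega\in H^0(\wedge^3\mathcal W^\vee)$, such that $\Delta(\Omega)$ has six simple zeros.*

*In (b), isomorphisms may move the base, must preserve $\Omega$ up to a constant, and are taken modulo the homotheties of $\mathcal W$.*

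**Proof.** By (4.3)(i), isomorphisms of pairs are the same as isomorphisms of their unitary algebras. So the functor is fully faithful by (4.2).

Let $(\mathcal W,\Omega)$ be as in (b). By (2.1)(i) and (2.3), we can cover $\mathbf P^1$ by discs and choose on them model algebras $\mathcal A_i$ and isomorphisms $j_i:\mathcal A_i^+\to\mathcal W$ which preserve the 3-forms. By (4.2),
$$j_k^{-1}j_i=\lambda_{ki}\gamma_{ki},$$
and by uniqueness both $(\lambda_{ki})$ and $(\gamma_{ki})$ are cocycles. They define a line bundle $\mathcal O(m)$ and a unitary algebra $\mathcal A$ with six branch points, such that $\mathcal W=\mathcal A^+(m)$.

Comparing degrees gives $m=1$. The global forms $\Omega$ and $\kappa/y$ differ by a unit, hence by a constant. By (4.3), $\mathcal A$ comes from a Hermitian bundle. **q.e.d.**

**(4.5) The skew Higgs field.** Let $E$ be Hermitian. Then $V_E=H^0(\mathcal W)$ has dimension 7. The local models show that $\mathrm{tr}(ab)/y$ is a perfect pairing $\mathcal A^+\otimes\mathcal A^-\to\mathcal O(-3)$. Hence
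$$\mathcal W^\vee=\mathcal A^-(2),\qquad\mathcal A^-(1)\cong\mathcal O(-1)^7\oplus\mathcal O .$$
So, up to a scalar, $E$ has a unique non-zero traceless Higgs field $\psi$ with $\psi^*=-\psi$, and $V_E\otimes\mathcal O\subset\mathcal W$ is its orthogonal. If $c$ is not a Weierstrass point, evaluation at $c$ gives
$$V_E\cong\psi(c)^\perp\subset\mathfrak{sl}(E_c).$$
Here and below we trivialize $K_c$. The section $\det\psi$ of $\pi^*\mathcal O(3)$ is anti-invariant, so it is a constant multiple of $y$.

**(4.6) Lemma.** **(i)** *$\det\psi=0$ iff $E\in D_C$.* **(ii)** *For general $c\in C$, the eigenvalues of $\psi(c)$ are distinct.* **(iii)** *$\dim D_C\le6$.*

**Proof of (i).** Let $s_1,s_2$ be independent sections of $E\otimes N$, with $\deg N=1$. By stability, no non-zero section of $E\otimes N$ has a zero. So they define a subbundle $N^{-1}\oplus N^{-1}\subset E$. The Higgs field
$$s_1\otimes\iota^*s_2-s_2\otimes\iota^*s_1 \tag{$**$}$$
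is skew and has rank 2. Its trace vanishes, being an anti-invariant section of $\pi^*\mathcal O(1)$. So it is $\psi$, and $\det\psi=0$.

Conversely, let $\det\psi=0$, and let $F\subset E$ be the saturation of the image of $\psi$. Then $\deg F\le-1$, and $\psi$ is an anti-invariant section of $F\otimes\iota^*F\otimes K$. The rank of $F$ is not 1, because $\pi^*\mathcal O(\deg F+1)$ has no non-zero anti-invariant sections. So $F$ has rank 2. The $2\times2$ determinant $\delta$ of $\psi$ is a non-zero section of $\mathcal O(\deg F+2)$, and therefore $\deg F=-1$ or $-2$.

Suppose $\deg F=-1$, and let $\delta$ vanish at $\pi(c)$. We choose a non-zero $u\in F_c$ as follows.

- If $c\ne\iota c$, write $\psi(c)=u\otimes v$.
- If $c=\iota c$, then $\psi(c)$ is skew and degenerate, hence zero. The tensor $(\psi/y)(c)$ is symmetric, and we write it as $u\otimes v+v\otimes u$.

Replace $F$ by the subsheaf of sections whose value at $c$ lies in $\mathbf Cu$. In both cases $\psi$ remains a section of $F\otimes\iota^*F\otimes K$.

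So we may assume that $\deg F=-2$. Then $\psi$ is a perfect pairing between $F^\vee$ and $\iota^*F^\vee$, alternating at the Weierstrass points. Sending a line to its orthogonal lifts $\iota$ to an involution of $\mathbf P(F^\vee)$, which is trivial on the six fixed fibers. This $\mathbf P^1$-bundle therefore descends to $\mathbf P^1$, and
$$F\cong N^{-1}\oplus(N^{-1}\otimes K^m)$$
for some $N$ and $m$. By stability both summands have negative degree. Hence $m=0$, $\deg N=1$, and $E\in D_C$.

**Proof of (ii).** If $\det\psi\neq0$, scale $\psi$ so that its characteristic polynomial is $\lambda^3+a\lambda-y$, with $a\in H^0(\mathcal O(2))$. The discriminant $-4a^3-27y^2$ is non-zero, since the sextic $y^2$ has simple zeros.

If $\det\psi=0$, use $(**)$. The pairings $\langle s_i,\iota^*s_j\rangle$ lie in $H^0(K)=H^0(\mathcal O(1))$, so they form a symmetric $2\times2$ matrix $G$ of linear forms. The eigenvalues of $\psi$ are $0$ and $\pm\sqrt{-\det G}$. Suppose that $\det G\equiv0$. A smooth conic contains no line, so $G$ vanishes at some point $\pi(c)$. Then two planes in $E_c$ and $E_{\iota c}$ are orthogonal. This is impossible for a perfect pairing of 3-spaces.

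**Proof of (iii).** A bundle in $D_C$ is an indecomposable extension of $N^2$ by $N^{-1}\oplus N^{-1}$. It is determined by $N$ and a plane in the 4-dimensional space $H^1(N^{-3})$. This gives at most $2+4$ parameters. **q.e.d.**

## §5. The associate Fano threefold and the period map

**(5.1) Theorem.** *Let $E$ be a Hermitian bundle. Then $X_E$ is a smooth prime Fano threefold of genus 10 if $E\notin D_C$, and a bridge threefold if $E\in D_C$. Every threefold of these two kinds is obtained in this way, and*
$$\mathrm{Isom}\big((C,\mathbf P(E)),(C',\mathbf P(E'))\big)=\mathrm{Isom}(X_E,X_{E'}).$$

**Proof.** Let $(\mathcal W,\Omega)$ correspond to $E$ by (4.4). The restriction of $\Omega$ to $V_E\otimes\mathcal O$ is a constant 3-form $\omega$. By (2.5), (4.5) and (4.6), it is of type $G_2$ if $E\notin D_C$, and special if $E\in D_C$.

Choose a splitting $\mathcal W=(V_E\otimes\mathcal O)\oplus\mathcal O(-1)$. Then
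$$\Omega=\omega+w\wedge\beta,\qquad\beta:\mathcal O(-1)\to\wedge^2V_E^\vee\otimes\mathcal O,$$
and $\Delta(\Omega)=\Delta_\omega(\beta)$. The linear map $\mathbf C^2\to M$ defined by $\beta$ is injective, since otherwise $\Delta(\Omega)$ would be a sixth power. Its image $L$ is a regular pencil, and the base is identified with $\mathbf P(L)$. Conversely, the same formula attaches a triple (4.4)(b) to every regular pencil.

A change of the splitting by $v:\mathcal O(-1)\to V_E\otimes\mathcal O$ adds $v\lrcorner\,\omega$ to $\beta$, and $v\mapsto v\lrcorner\,\omega$ is injective. So every isomorphism of pencils extends to exactly one isomorphism of triples. Thus the pairs $(C,\mathbf P(E))$ form the same groupoid as the regular pencils.

Finally, the identification $\mathcal A^-(2)=\mathcal W^\vee$ sends $[a,b]$ to $\Omega(a,b,\cdot)$. Hence the equations $[U,U]=0$ are the equations $\omega(U,U,\cdot)=0$ and $\beta(U,U)=0$. So $X_E=X_L$ as schemes, and the theorem follows from (3.6). **q.e.d.**

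**(5.2) The moduli stacks.** Over $\mathcal M_2$, let $\mathcal S^\circ$ be the fixed locus of $E\mapsto\iota^*E^\vee$ in the relative moduli space of stable rank 3 bundles with trivial determinant. It is smooth over $\mathcal M_2$, with fibers $S_C^\circ$. Two bundles with trivial determinant have the same projectivization iff they differ by a twist from $J[3]$. So the stack of pairs $(C,\mathbf P(E))$ is
$$\mathcal P=[\mathcal S^\circ/J[3]],$$
a smooth Deligne–Mumford stack of dimension 10.

Let $\mathcal T$ be the algebraic stack of Fano threefolds with terminal Gorenstein singularities. It is smooth, since the deformations of such threefolds are unobstructed [Na]. The smooth prime threefolds of genus 10 form an open substack $\mathcal F\subset\mathcal T$, of dimension $\dim G(2,14)-\dim G_2=10$.

**(5.3) Theorem.** *The stack $\mathcal F$ and the bridge threefolds together form an open substack $\mathcal F^+\subset\mathcal T$, and $E\mapsto X_E$ is an isomorphism $\mathcal P\cong\mathcal F^+$.*

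**Proof.** We first carry out the construction in families. Étale locally on $\mathcal S^\circ$ there is a universal bundle $\mathcal E$ with $\iota^*\mathcal E\cong\mathcal E^\vee$. The resulting involution of $\mathcal End\,\mathcal E$ is unique, so it descends to $\mathcal P$.

Since $H^1(\mathcal W)=H^1(\mathcal W^\vee)=0$, the spaces $V_E$ and $H^0(\mathcal A^-(2))=H^0(\mathcal W^\vee)$ form bundles of ranks 7 and 9. Let $\mathcal U$ be the tautological bundle on the relative grassmannian $G(2,V_E)$. The commutator maps $\wedge^2\mathcal U$ to the kernel of the surjection $H^0(\mathcal W^\vee)\to\mathcal U^\vee$, and this kernel has rank 7. By (5.1), the zero locus has codimension 7 in every fiber, so it is flat over the base. This defines a morphism $\Phi:\mathcal P\to\mathcal T$.

By (5.1), $\Phi$ is fully faithful on $\mathbf C$-points. In particular the groups $\mathrm{Aut}\,X_E$ are finite, so $\mathcal T$ is Deligne–Mumford along the image. By (4.6)(iii), $\Phi^{-1}(\mathcal F)$ is dense in $\mathcal P$. So the smooth stack $\mathcal T$ has dimension 10 along the image.

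Let $T\to\mathcal T$ be an étale chart at a point of the image, and let $T'=T\times_{\mathcal T}\mathcal P$. By full faithfulness, $T'$ is an algebraic space and $T'\to T$ is injective. Both are smooth of dimension 10. An injective holomorphic map between manifolds of the same dimension is a local isomorphism. So $T'\to T$ is étale and injective, hence an open immersion. Thus $\Phi$ is an open immersion, and its image is given by (5.1). **q.e.d.**

**(5.4) Theorem.** *The period map $\mathcal F\to\mathcal M_2$ is smooth and surjective, and it extends to a smooth morphism $\mathcal F^+\to\mathcal M_2$. For every curve $C$ the two fibers are*
$$[(S_C^\circ-D_C)/J[3]]\ \subset\ [S_C^\circ/J[3]].$$
*They are irreducible of dimension 7, and $D_C$ is cut out on $S_C^\circ\subset\mathbf P^8$ by a form of degree 9.*

**Proof.** By the proof of (5.1) and by (3.3)(ii), the intermediate jacobian of a smooth $X_E$ is the jacobian of $C$. So (5.3) identifies the period map with the restriction of the projection $\mathcal P\to\mathcal M_2$. It is surjective by (4.6)(iii). The singular locus of $S_C$ consists of the strictly semistable bundles and has dimension 5. Hence the hypersurface $S_C$ is normal and irreducible.

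The covering involution splits the cotangent space $H^0(\mathrm{ad}\,E\otimes K)$ of $SU_C(3)$ into the eigenspaces $V_E$ and $\mathbf C\psi$. So $V_E$ is the cotangent space of $S_C$ at $E$, and $\psi$ spans the conormal line of the ramification divisor. The conormal bundle is $\mathcal O(-3)$. Therefore $\det\psi/y$ is a section of $\mathcal O(9)$ on $S_C^\circ$, and its zero set is $D_C$ by (4.6)(i). By normality it is the restriction of a form of degree 9. **q.e.d.**

## §6. The bundle $\mathbf P(E)$ is the Hilbert scheme of twisted cubics

Let $X=X_E$ be smooth, and scale $\psi$ so that $\det\psi=y$. Let $F_3(X)$ be the Hilbert scheme of subschemes of $X$ with Hilbert polynomial $3n+1$. By [KP], it is a $\mathbf P^2$-bundle over a smooth curve $C'$ of genus 2. Since $X$ is prime, it contains no surface of degree less than 18.

For a point $p=(c,[v])\in\mathbf P(E)$, put
$$V_p=\{a\in V_E:\ a(c)v\in\mathbf Cv\}.$$

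**(6.1) Lemma.** *The spaces $V_p$ define a finite morphism $\sigma:\mathbf P(E)\to G(5,V_E)$. It is injective on $\mathbf P(E_c)$ if $c$ is not a Weierstrass point.*

**Proof.** Suppose $c$ is not a Weierstrass point, so that $\psi(c)$ is invertible. The orthogonal of the stabilizer of $[v]$ in $\mathfrak{sl}(E_c)$ is the plane $\mathfrak n_v$ of nilpotent matrices with image in $\mathbf Cv$. By (4.5),
$$V_p^\perp=\mathfrak n_v\oplus\mathbf C\psi(c),$$
so $\dim V_p=5$. The matrices of rank at most 1 in $V_p^\perp$ are exactly those of $\mathfrak n_v$. So $V_p$ determines $[v]$.

At a Weierstrass point $c$, the space $V_E$ is the kernel of the linear form $\mathrm{tr}(\psi\,\cdot)/y$ on $\mathfrak p\oplus y\mathfrak k$. Since $\det\psi$ has a simple zero, $\psi(c)\in\mathfrak k$ is non-zero. So this form is non-zero on $y\mathfrak k$, and evaluation at $c$ maps $V_E$ onto $\mathfrak p$. As $\mathfrak pv+\mathbf Cv=E_c$, again $\dim V_p=5$.

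Thus $V_p$ is the fiber of the kernel of a surjection $V_E\otimes\mathcal O\to T_{\mathbf P(E)/C}\otimes K$, and
$$\sigma^*\mathcal O(1)=\mathcal O_{\mathbf P(E)}(3)\otimes K^2 .$$
This bundle is ample, because $E$ is stable of degree 0. So $\sigma$ is finite. **q.e.d.**

**(6.2) Lemma.** *Suppose that $c$ is not a Weierstrass point and that $v$ is a cyclic vector of $\psi(c)$. Then $R_p=X\cap G(2,V_p)$ has Hilbert polynomial $3n+1$.*

**Proof.** Let $\lambda^3+a\lambda-d$ be the characteristic polynomial of $\psi(c)$. Use the basis $v$, $\psi(c)v$, $\psi(c)^2v+av$ of $E_c$. Then $V_p$ consists of the traceless matrices $m$ with
$$m_{21}=m_{31}=m_{12}+m_{23}=0.$$
Modulo scalar matrices it has the basis
$$u_0=e_{11},\quad u_1=e_{13},\quad v_0=e_{22},\quad v_1=e_{23}-e_{12},\quad v_2=e_{32}.$$
The non-zero commutators are
$$[u_0,u_1]=e_{13},\qquad [u_1,v_2]=-[u_0,v_1]=e_{12},$$
$$[v_0,v_1]=e_{23}+e_{12},\qquad [v_0,v_2]=-e_{32},\qquad [v_1,v_2]=e_{22}-e_{33}.$$
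So the planes in $V_p$ which commute at $c$ are given in Plücker coordinates by
$$p_{u_0u_1}=p_{v_0v_1}=p_{v_0v_2}=p_{v_1v_2}=0,\qquad p_{u_0v_1}=p_{u_1v_2}.$$
The first four equations cut out the Segre threefold $\mathbf P^1\times\mathbf P^2$. The last one cuts out on it a smooth cubic scroll.

By the proof of (5.1), commuting at $c$ imposes the equations of $\Sigma_\omega$ and one of the two equations from $L$. So $R_p$ is cut out on the scroll by one more linear form. This form does not vanish on the whole scroll, since $X$ contains no cubic surface. **q.e.d.**

**(6.3) Theorem.** *For every smooth $X=X_E$, the map $p\mapsto R_p$ extends to an isomorphism $\mathbf P(E)\cong F_3(X)$.*

**Proof.** By (6.2), $p\mapsto R_p$ is a morphism $r$ on a dense open subset of $\mathbf P(E)$. Let $Z\subset\mathbf P(E)\times F_3(X)$ be the closure of its graph. Every $(p,R)\in Z$ satisfies $R\subset G(2,V_p)$.

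A curve $R\in F_3(X)$ lies in $G(2,V_5)$ for at most one 5-space $V_5\subset V_E$. Otherwise it would lie in $X\cap G(2,V_4)$ for some 4-space $V_4$. This scheme is a linear section of a quadric. It has dimension at most 1, since $X$ contains no planes or quadric surfaces. So it cannot contain a curve of degree 3.

It follows that each fiber of $Z\to F_3(X)$ lies in a fiber of $\sigma$. By (6.1) this map is finite. It is surjective, because both sides are irreducible threefolds.

The dominant map $\mathbf P(E)\dashrightarrow F_3(X)\to C'$ contracts the planes $\mathbf P(E_c)$. So it induces a non-constant map $C\to C'$, which is an isomorphism since both curves have genus 2. Hence two points with the same image under $r$ lie in the same plane $\mathbf P(E_c)$ and have the same $V_p$. By (6.1) they coincide.

Thus $Z\to F_3(X)$ is finite and birational, and so it is an isomorphism. We obtain a birational morphism $F_3(X)\to\mathbf P(E)$ between smooth projective varieties of Picard number 2. Such a morphism is an isomorphism. **q.e.d.**

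**(6.4) Corollary.** *The map $X\mapsto F_3(X)$ is a bijection between the isomorphism classes of smooth prime Fano threefolds of genus 10 and those of the threefolds $\mathbf P(E)$, where $C$ has genus 2 and $E\in S_C^\circ-D_C$. Moreover $\mathrm{Aut}\,X=\mathrm{Aut}\,F_3(X)$ is the stabilizer of $E$ in $J[3]\rtimes\mathrm{Aut}\,C$.*

**Proof.** Any isomorphism $\mathbf P(E)\to\mathbf P(E')$ covers an isomorphism of the base curves. Now apply (5.1) and (6.3). **q.e.d.**
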